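\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\d{{\rm d}}\def\Im{\mathop{\rm Im}}\def\Re{\mathop{\rm Re}}
\def\cD{{\cal D}}\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cG{{\cal G}}
\def\cK{{\cal K}}\def\cP{{\cal P}}\def\cV{{\cal V}}\def\cZ{{\cal Z}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\epsilon}\def\ka{\kappa}\def\la{\lambda}\def\si{\sigma}
\def\om{\omega}\def\vp{\varphi}\def\up{\upsilon}\def\na{\nabla}
\def\Om{\Omega}\def\Si{\Sigma}\def\Up{\Upsilon}\def\pd{\partial}
\def\nm#1{\Vert #1\Vert}
\title{Special Lagrangian submanifolds with isolated\\
conical singularities: desingularization at all rates}
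\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

{\it Special Lagrangian $m$-folds (SL $m$-folds)} in an almost
Calabi--Yau $m$-fold $(M,J,\om,\Om)$ are the $m$-dimensional submanifolds
on which $\om$ and $\Im\Om$ vanish. Let $m>2$, and let $X$ be a compact SL
$m$-fold with {\it conical singularities} $x_1,\ldots,x_n$ modelled on
cones $C_1,\ldots,C_n$. For each $i$ take an {\it Asymptotically Conical
(AC)} SL $m$-fold $L_i\subset\C^m$ with cone $C_i$ and {\it rate}
$\la_i<2$, so that $L_i$ is within $O(r^{\la_i-1})$ of $C_i$ at radius $r$.
We ask when there are nonsingular SL $m$-folds $\tilde N^t$ which tend to
$X$ as $t\to0$ and look like $tL_i$ near $x_i$.

Joyce \cite[Th.s 6.13 \& 7.10]{J3} constructed them when all $\la_i<0$ and
a balancing condition holds. Joyce \cite{J4} for $m<6$, and Imagi \cite{Im}
for all $m$, extended this to $\la_i\le0$. In that range the answer is
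governed by two cohomological conditions, called (Y) and (Z) below.

Models of positive rate are plentiful. Marshall \cite{Ma} shows that each
homogeneous harmonic function on the cone with order in $(0,2)$ gives a
deformation of any AC model. For the Harvey--Lawson cone in $\C^4$, for
instance, this gives six parameters besides translations
\cite[\S3.2]{J2}. In this paper we treat the whole range $\la_i<2$, in all
dimensions $m>2$ and with no connectedness hypotheses. We prove:
\begin{itemize}
\item[(i)] For every $\om$, $X$ and $L_i$, conditions (Y) and (Z) are {\it
necessary and sufficient} for $X$ to be desingularized by the $L_i$ with
respect to K\"ahler forms $\om^t\to\om$ in the class of $\om$. There is a
number $\nu_X\in(0,2]$, defined by a linear problem on $X$, such that one
can take $\om^t=\om$ when all $\la_i<\nu_X$ (Theorem \ref{main}).
\item[(ii)] For {\it generic} $\om$ in any K\"ahler class, every $X$ has
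$\nu_X=2$, whatever its cones. So for generic $\om$, conditions (Y) and (Z)
decide the problem in the fixed manifold $(M,J,\om,\Om)$ at all rates
(Theorem \ref{generic} and Corollary \ref{gencor}).
\item[(iii)] Genericity cannot be dropped. If $X$ satisfies a topological
rigidity condition then, for any fixed $\om$, desingularization is possible
exactly when (Y) and (Z) hold and each $L_i$ is a translate of a model of
rate $0$ (Theorem \ref{rigid}). This yields models satisfying (Y) and (Z)
which cannot be glued in, on the Ricci-flat Fermat quintic (Example
\ref{quintic}).
\end{itemize}
We give no criterion in the remaining case, where $\om$ is fixed and
nongeneric, $X$ is not rigid, and some $\la_i\ge\nu_X$.

The idea is to measure potentials with a weight $r^\nu$, where
$\la_i<\nu<2$. The error made in cutting off $L_i$ is then small, however
slowly $L_i$ decays, and no asymptotic expansion is needed. In exchange the
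linearized operator on $X$ acquires a cokernel, which has to be filled by
deforming $X$, moving the $x_i$, or varying $\om$. Since $\nu<2$,
deformations of the cones are absorbed by the function space, and so the
cones need not be integrable.

Sections \ref{s2}--\ref{s4} collect background and define $\nu_X$. Section
\ref{s5} proves a general gluing theorem, and \S\ref{s6}, \S\ref{s7} and
\S\ref{s8} prove (i), (ii) and (iii). All submanifolds are embedded.

We end this section with the related work that we draw on. Our approximate
solutions are essentially those of \cite{J3,J4}. Weighted estimates were
applied to SL gluing by Pacini \cite{Pa} and Imagi \cite{Im}. For
$\la_i\le0$, the necessity of (Y) and (Z) and smooth dependence on $t$ are
in \cite{Im}. Slow decay is traded for unobstructedness in Englebert's
gluing theorem for Cayley submanifolds \cite{En}, which assumes that both
pieces and the cones are unobstructed. Joyce \cite[\S9]{J2} removed
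obstructions to deforming a given $X$ by varying $\om$, and conjectured
that its moduli space is smooth for generic $\om$. Part (ii) is a
transversality statement of this kind, for all cones at once. Splitting a
real analytic space of cones into smooth families for such a purpose is an
idea used by Bera \cite{Be} for associative submanifolds.

\section{Special Lagrangian geometry}\label{s2}

Write $g',\om'$ for the standard metric and K\"ahler form on $\C^m$, and
$\Om'=\d z_1\wedge\cdots\wedge\d z_m$. Throughout, $m>2$.

\begin{dfn}
An {\it almost Calabi--Yau $m$-fold} $(M,J,\om,\Om)$ is a compact K\"ahler
manifold, with metric $g$, together with a nowhere zero holomorphic
$(m,0)$-form $\Om$. There is a unique function $\psi>0$ such that each
$x\in M$ has a complex linear isomorphism $\up:\C^m\to T_xM$ with
$\up^*\om=\om'$ and $\up^*\Om=\psi(x)^m\Om'$. We call $\up$ an {\it adapted
frame}. An {\it SL $m$-fold} in $M$ is an $m$-submanifold $N$ with
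$\om|_N=\Im\Om|_N=0$, and likewise in $\C^m$. It is oriented by $\Re\Om$,
and is minimal for $\psi^2g$.
\end{dfn}

For a $1$-form $\al$ on an SL $m$-fold $N$, put $P\al=\d(\psi^m{*\al})$. If
$N$ is moved with velocity $V$, then by \cite[Prop.~5.6]{J3} and its proof
\begin{equation}\label{var}
(V\cdot\Im\Om)|_N=\psi^m{*\al}\quad\text{and}\quad
\tfrac{\d}{\d s}\Im\Om|_{N_s}\big|_{s=0}=P\al,\quad
\text{where }\al=-(V\cdot\om)|_N.
\end{equation}
If the $N_s$ are graphs of $1$-forms $\al_s$ in a Lagrangian neighbourhood,
then $\al=\frac{\d}{\d s}\al_s|_{s=0}$.

Fix a H\"older exponent $a\in(0,1)$. On a Riemannian manifold with a radius
function $\rho$, the space $C^{k,a}_\de$ of functions or forms has norm
$\sum_{j\le k}\sup\rho^{j-\de}|\na^ju|$ plus the correspondingly weighted
H\"older seminorm of $\na^ku$. We write $u=O'(\rho^\de)$ if
$|\na^ju|=O(\rho^{\de-j})$ for all $j\ge0$. For $1$-forms we call the norms
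of weight $\de=1$ {\it scale-invariant}.

\section{SL $m$-folds with conical singularities}\label{s3}

\subsection{Definitions and Lagrangian neighbourhoods}

An {\it SL cone} is a closed, dilation-invariant set $C\subset\C^m$, other
than a plane, such that $C\setminus\{0\}\cong\Si\times(0,\infty)$ is an SL
$m$-fold. Its link $\Si$ may be disconnected. Let $\cD_\Si$ be the discrete
set of orders of nonzero homogeneous harmonic functions on
$C\setminus\{0\}$. It contains $0$ and $1$. For $\nu>0$ let $N_\Si(\nu)$ be
the dimension of the span of such functions with order in $[0,\nu]$.

\begin{dfn}
A compact set $X\subset M$ is an {\it SL $m$-fold with conical
singularities} $x_i$ and cones $C_i$, $i=1,\ldots,n$, if
$X'=X\setminus\{x_1,\ldots,x_n\}$ is an SL $m$-fold and the following holds.
There are Darboux charts $\Up_i:B_R\to M$ with $\Up_i(0)=x_i$ and
$\up_i=\d\Up_i|_0$ adapted, in which $X'$ is parametrized near $0$ by a map
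$\phi_i(\si,r)$ with $|\na^k(\phi_i-r\si)|=O(r^{\mu-1-k})$ for $k=0,1$ and
some {\it rate} $\mu\in(2,3)$.

We suppose that each component of $X$ contains a singular point, since
other components play no part. Let $X'_1,\ldots,X'_q$ be the components of
$X'$, and $\Si_i^j$ those of the link $\Si_i$. Let $X'_{k(i,j)}$ contain the
end modelled on $\Si_i^j$. Put $\cD=\bigcup_i\cD_{\Si_i}$ and
$\de_0=\min(\cD\cap(0,\infty))\le1$.
\end{dfn}

The next theorem is from \cite{J1}; see \cite[Th.s 3.6--3.9]{J3}. We take
$\mu$ close to $2$.

\begin{thm}\label{nbhdX}
{\rm(a)} Each SL cone $C$ has a Lagrangian neighbourhood $\Phi_C$, defined
on covectors of length less than a fixed multiple of $r$. Dilation by $t$
takes the graph of a $1$-form $\eta$ to the graph of $t^2\eta(\si,r/t)$,
the pull-back of $t^2\eta$ by $r\mapsto r/t$.

{\rm(b)} Outside a compact set $K$, the manifold $X'$ consists of the images
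under $\Up_i\circ\Phi_{C_i}$ of the graphs of $\d A_i$ over
$\Si_i\times(0,R')$, where $A_i=O'(r^\mu)$.

{\rm(c)} $X'$ has a Lagrangian neighbourhood $\Phi_{X'}$ with
$\Phi_{X'}(\eta)=\Up_i\circ\Phi_{C_i}(\eta+\d A_i)$ over these ends.
\end{thm}

Fix a smooth function $\rho>0$ on $X'$ equal to $r$ on the ends.

\subsection{Linear analysis and the number $\nu_X$}

We quote the following standard consequence of Lockhart--McOwen theory
\cite{LM}. See \cite[\S2]{J1}, and \cite{MP,Ma} for H\"older spaces.

\begin{thm}\label{LMX}
Let $\nu>0$ with $\nu\notin\cD$. Then $u\mapsto P\d u$ is injective and
Fredholm from $C^{2,a}_\nu(X')$ to $C^{0,a}_{\nu-2}(\Lambda^mT^*X')$. Its
image is the annihilator of a space of smooth functions of dimension
$\sum_iN_{\Si_i}(\nu)$.
\end{thm}

Let $\cZ_\nu$ be the space of closed $1$-forms in $C^{1,a}_{\nu-1}$ on $X'$.
Let $\cE_\nu$ be the space of $m$-forms in $C^{0,a}_{\nu-2}$ with integral
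zero on each $X_k'$, and $\cE_{\rm cs}\subset\cE_\nu$ the smooth, compactly
supported ones. On the $i$th end each $\al\in\cZ_\nu$ has a primitive:
\begin{equation}\label{prim}
\al=\d u_i,\qquad u_i(\si,r)=\int_0^r\al(\pd_r)(\si,s)\,\d s,\qquad
\nm{u_i}_{C^{2,a}_\nu}\le C\nm\al.
\end{equation}

\begin{lem}\label{fred}
For $\nu>0$ with $\nu\notin\cD$, the map $P:\cZ_\nu\to\cE_\nu$ is Fredholm
and injective on exact forms, and $\cE_\nu=P\cZ_\nu+\cE_{\rm cs}$. If
$\nu<\de_0$ then $P$ is onto.
\end{lem}

\begin{proof}
By Stokes' Theorem $P$ maps into $\cE_\nu$. By \eqref{prim}, the quotient
$\cZ_\nu/\d C^{2,a}_\nu$ is spanned by compactly supported classes, and so
is finite-dimensional. Thus $P$ is Fredholm. Compactly supported forms
separate smooth functions, so they span the cokernel in Theorem \ref{LMX}.
This gives $\cE_\nu=P\cZ_\nu+\cE_{\rm cs}$.

If $\d u\in\cZ_\nu$ then $u$ is bounded, so that $\int uP\d u=-\int\psi^m|\d
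u|^2$. This proves injectivity. If $\nu<\de_0$ then $P\d C^{2,a}_\nu$ has
codimension $b=\sum_ib^0(\Si_i)$ in $C^{0,a}_{\nu-2}$. The exact forms in
$\cZ_\nu$ contain $\d C^{2,a}_\nu$ with codimension $b-q$. So their image
has codimension $q$, and equals $\cE_\nu$.
\end{proof}

For $h\in C^\infty(M)$, equation \eqref{var} shows that $P(\d h|_{X'})$ is
the restriction of a smooth exact form on $M$. It therefore lies in
$\cE_\nu$ for $\nu\le2$. These terms account for motions of the singular
points.

\begin{dfn}\label{nuX}
Let $\nu_X$ be the supremum of the $\nu\in(0,2)$ such that every
$f\in\cE_{\rm cs}$ equals $P(\al+\d h|_{X'})$ for some $\al\in\cZ_\nu$ and
$h\in C^\infty(M)$.
\end{dfn}

This property is preserved when $\nu$ decreases, and $\nu_X\ge\de_0$ by
Lemma \ref{fred}. As an example, let $X$ be the union of the three flat tori
$e^{2\pi ij/3}(\R^3/\mathbb Z^3)$ in $(\C/\mathbb Z[e^{2\pi i/3}])^3$, which
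meet only at $0$. Then $\de_0=1$ and $\nu_X=2$, since one can solve
$P\d u=f$ on each torus and subtract the parallel form $\d u|_0$.

Varying the K\"ahler form supplies the whole of $\cE_{\rm cs}$; compare
\cite[\S9]{J2}. Write $\d^c\vp=-\d\vp\circ J$.

\begin{lem}\label{kahler}
Each $f\in\cE_{\rm cs}$ equals $P(\d^c\vp|_{X'})$ for some $\vp\in
C^\infty(M)$ vanishing near $x_1,\ldots,x_n$.
\end{lem}

\begin{proof}
By Poincar\'e duality $f=\d(\psi^m{*\al})$ with $\al$ compactly supported.
As $J$ maps $TX'$ onto the normal bundle, we can choose $\vp$ vanishing on
$X'$ with normal derivative such that $\d^c\vp|_{X'}=\al$.
\end{proof}

\section{Asymptotically Conical SL $m$-folds}\label{s4}

\begin{dfn}
A closed, nonsingular SL $m$-fold $L\subset\C^m$ is {\it AC with cone $C$
and rate} $\la<2$ if outside a compact set it is parametrized by a map
$\phi$ on $\Si\times(T,\infty)$ with $|\na^k(\phi-r\si)|=O(r^{\la-1-k})$ for
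$k=0,1$. Primitives of $\om'$ and $\Im\Om'$ on $\C^m$ restrict to closed
forms on $L$. Their classes at infinity are written $Y(L)\in H^1(\Si,\R)$
and $Z(L)\in H^{m-1}(\Si,\R)$. They are unchanged by translating $L$.
\end{dfn}

We need the following facts. Parts (a)--(c) are from \cite[\S7]{J1}; see
also \cite[Th.s 4.5, 4.7 \& 4.8]{J3}. For (d) see \cite{LM,MP,Ma}.

\begin{thm}\label{AC}
Let $L$ be AC with cone $C$ and rate $\la\in(0,2)$.

{\rm(a)} Outside a compact set $K_L$, it is the graph under $\Phi_C$ of
$\chi=\ga+\d E$ over $\Si\times(T,\infty)$. Here $\ga$ is a closed $1$-form
on $\Si$ representing $Y(L)$, and $E=O'(r^\la)$. There is a Lagrangian
neighbourhood $\Phi_L$ with $\Phi_L(\eta)=\Phi_C(\eta+\chi)$ over the ends.

{\rm(b)} If $(0,\la]\cap\cD_\Si=\emptyset$ then $L$ has rate $0$.

{\rm(c)} Given a constant $c^j$ for each end, there is a harmonic function
on $L$ equal to $c^j+O'(r^\de)$ on the $j$th end, for all $\de\in(2-m,0)$.

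{\rm(d)} The Laplacian maps $C^{2,a}_\nu(L)$ onto $C^{0,a}_{\nu-2}(L)$ for
$\nu>0$ with $\nu\notin\cD_\Si$.
\end{thm}

Given $X$, and AC SL $m$-folds $L_i$ with cones $C_i$, the two cohomological
conditions of \cite{J3,J4} are as follows. We orient $\Si_i^j$ as a boundary
component of $L_i$.
\begin{itemize}
\item[(Y)] $\bigl(Y(L_1),\ldots,Y(L_n)\bigr)$ lies in the image of
$H^1(X',\R)\to\bigoplus_iH^1(\Si_i,\R)$.
\item[(Z)] $\sum_{(i,j):\,k(i,j)=k}\psi(x_i)^mZ(L_i)\cdot[\Si_i^j]=0$ for
$k=1,\ldots,q$.
\end{itemize}

\section{An analytic existence result}\label{s5}

\subsection{Setting up the problem}

Suppose $X$ and the $L_i$ satisfy (Y) and (Z). Choose $\la,\nu,\tau$ with
\[
\max(0,\la_1,\ldots,\la_n)<\la<\nu<2,\qquad\nu\notin\cD,\qquad
\frac{2-\nu}{\mu-\nu}<\tau<1.
\]
Then the following number lies in $(0,1)$:
\[
\ka=\min\bigl(\tau(\mu-\nu)-(2-\nu),\ (1-\tau)(\nu-\la)\bigr).
\]
Let $K_i,\chi_i,\ga_i,E_i$ be given by Theorem \ref{AC}(a), with $T$ large,
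and take $R'$ small. By (Y) there is a closed $1$-form $\varrho$ on $X'$
equal to $\ga_i$ on the $i$th end. Fix a smooth $F:\R\to[0,1]$ with $F=0$ on
$(-\infty,1]$ and $F=1$ on $[2,\infty)$. In this section $t>0$ is small and
constants $C$ are independent of $t$.

\begin{dfn}
On the {\it neck} $\Si_i\times(tT,R')$ define the closed $1$-form
\[
\xi_i^t=t^2\ga_i+\d\bigl[F(t^{-\tau}r)A_i(\si,r)
+t^2(1-F(t^{-\tau}r))E_i(\si,r/t)\bigr].
\]
It equals $t^2\chi_i(\si,r/t)$ for $r\le t^\tau$ and $\d A_i+t^2\varrho$ for
$r\ge2t^\tau$. Uniformly in $t$,
\begin{equation}\label{xi}
|\na^k\xi_i^t|\le C_kr^{1-k}\bigl(r^{\mu-2}+(t/r)^{2-\la}\bigr).
\end{equation}
Let $N^t$ be the compact manifold made by joining $K$, the necks and the
$K_i$. For small $\eta\in T^*N^t$ define $\Phi^t(\eta)\in M$ to be
\[
\Phi_{X'}(\eta+t^2\varrho),\qquad\Up_i\circ\Phi_{C_i}(\eta+\xi_i^t),\qquad
\Up_i\bigl(t\,\Phi_{L_i}(t^{-2}\eta)\bigr)
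\]
over $K$, the $i$th neck and $K_i$ respectively. By Theorems \ref{nbhdX} and
\ref{AC} these join smoothly to a Lagrangian neighbourhood of an embedding
$N^t\to M$. Give $N^t$ the induced metric. Let $\rho$ be the radius function
of $X'$ on $K$, be $r$ on the necks, and be $t$ times a fixed radius
function of $L_i$ on $K_i$. Then $\rho\ge C^{-1}t$, and $\Phi^t$ is defined
for $|\eta|<C^{-1}\rho$.
\end{dfn}

Let $\Psi_v$, for small $v\in\R^d$, be a smooth family of diffeomorphisms of
$M$ with $\Psi_0={\rm id}$. Put $\be_v=\Psi_v^*\Im\Om$, and let $\dot\be(v)$
be the derivative of $\be$ at $0$ in the direction $v$. For a small closed
$1$-form $\al$ on $N^t$ define
\[
e_\al=\Phi^t\circ\al:N^t\to M,\qquad\cF_t(\al,v)=e_\al^*\be_v.
\]
We measure $\al$ in $C^{1,a}_{\nu-1}$ and $m$-forms in $C^{0,a}_{\nu-2}$. So
the scale-invariant $C^{1,a}$ norm of $\al$ is at most $Ct^{\nu-2}\nm\al$.

\subsection{Statement of the result}

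\begin{thm}\label{glue}
Suppose that $(\al,v)\mapsto P\al+\dot\be(v)|_{X'}$ maps
$\cZ_\nu\oplus\R^d$ onto $\cE_\nu$. Then for small $t>0$ there are smooth
closed $1$-forms $\al^t$ on $N^t$ and $v^t\in\R^d$, depending smoothly on
$t$, with
\[
\cF_t(\al^t,v^t)=0\quad\text{and}\quad\nm{\al^t}+|v^t|\le Ct^{2-\nu+\ka}.
\]
\end{thm}

The proof takes up the rest of the section. It uses two properties of the
construction, both of which follow from \eqref{xi} and the identity
$\Up_i^*\Om=\psi(x_i)^m\Om'+O(|z|)$.
\begin{itemize}
\item[(A)] Rescale by $\rho(y)^{-1}$ around any $y\in N^t$. Then on a ball
of fixed size the metric is nondegenerate, and it and $(\Phi^t)^*\be_v$ have
all derivatives bounded, including those in $v$, uniformly in $y$ and $t$.
\item[(B)] The neck coordinates identify $\{\rho\le t^{1/4}\}$ with part of
$\coprod_itL_i$, and $\{\rho\ge t^{3/4}\}$ with part of $X'$. On the first
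region the coefficients of $\pd_\al\cF_t|_0$ differ from those of
$\psi(x_i)^m\d*$ on $tL_i$ by $o(1)$. On the second, those of $\d\cF_t|_0$
differ from those of $P\al+\dot\be(v)|_{X'}$ by $o(1)$. Here $o(1)$ is
measured in the rescaled $C^k$ norms of (A), as $t\to0$.
\end{itemize}
For (B), note that on each region the two graphs being compared either
coincide, or differ by a positive power of $t$ in scale-invariant norms.

\subsection{Fluxes}

The integrals of $\cF_t$ over the pieces $X_k'$ of $N^t$ need separate
treatment. On $L_i$ choose a partition of unity $w_i^j$, such that $w_i^j$
is $1$ on the $j$th end, is $0$ on the other ends, and is supported in one
component of $L_i$. Define $w_k$ on $L=\coprod_iL_i$ by
$w_k|_{L_i}=\sum_{j:\,k(i,j)=k}w_i^j$. Extend $w_k$ from the $K_i$ to $N^t$
by making it $1$ on the parts coming from $X_k'$, and $0$ on the rest.

For ${\bf d}\in\R^q$ put $w_{\bf d}=\sum_kd_kw_k$. Let $\cV\subset\R^q$ be
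the orthogonal complement of $\{{\bf d}:\d w_{\bf d}=0\}$. Define
\[
B_t(\al,v)=\Bigl(t^{-m}\int_{N^t}w_k\,\cF_t(\al,v)\Bigr)_{k=1}^q\in\R^q.
\]

\begin{lem}\label{flux}
$B_t$ takes values in $\cV$. It depends only on $v$ and on the restrictions
of $\hat\al=t^{-2}\al$ to the $K_i$. As a function of small $\hat\al\in
C^1(\coprod K_i)$ and $v$, its derivatives are bounded uniformly in $t$.
Moreover $B_t(0,0)=O(t)$, and
\begin{equation}\label{dB}
\pd_{\hat\al}B_t|_0(\hat\al)_k=-\sum_i\psi(x_i)^m\int_{L_i}
\langle\d w_k,\hat\al\rangle\,\d V+O\bigl(t\nm{\hat\al}_{C^1}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta_{i,v}=O(|z|)$ be the radial primitive of $\Up_i^*\be_v$ on $B_R$.
Cut these primitives off and subtract their differentials from $\be_v$. This
gives a closed form $\tilde\be$, cohomologous to $\Im\Om$ and vanishing near
each $x_i$. Where $e_\al^*\tilde\be\ne0$, the function $w_k$ is the
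indicator function of $X'_k$. A homotopy along the fibres of $T^*X'$
therefore gives
\[
\int_{N^t}w_k\,e_\al^*\tilde\be=\int_{X'_k}\tilde\be=\int_{X_k'}\Im\Om=0.
\]
Integrating the remaining term by parts, we get
\begin{equation}\label{fluxeq}
B_t(\al,v)_k=-\sum_i\int_{K_i}\d w_k\wedge
(\Phi_{L_i}\circ\hat\al)^*\bigl(t^{-m}t^*\zeta_{i,v}\bigr),
\end{equation}
where $t^*$ is pull-back by dilation. In particular $B_t\in\cV$.

The forms $t^{-m}t^*\zeta_{i,v}$ are bounded on compact sets, with all their
derivatives in $(z,v)$. At $v=0$ they equal $\psi(x_i)^m\zeta'+O(t)$, where
$\d\zeta'=\Im\Om'$. By Stokes' Theorem $\int_{L_i}\d w_i^j\wedge\zeta'
=Z(L_i)\cdot[\Si_i^j]$, so (Z) gives $B_t(0,0)=O(t)$. Finally, by
\eqref{var} the variation of $\zeta'|_{L_i}$ is $*\hat\al$ plus an exact
form. This proves \eqref{dB}.
\end{proof}

Choose $m$-forms $\theta_k$ supported in $K\cap X'_k$ with integral $1$. For
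$z=(\al,v,c)$ with $c\in\R^q$, put $\nm z=\nm\al+|v|+|c|$ and
\[
\cG_t(z)=\Bigl(\cF_t(\al,v)-\sum_kc_k\theta_k,\ t^{2-\nu}B_t(\al,v)\Bigr)
\in C^{0,a}_{\nu-2}(\Lambda^mT^*N^t)\oplus\cV.
\]
If $\cG_t(z)=0$ then $c_k=\int w_k\cF_t=t^mB_t(\al,v)_k=0$, so that
$\cF_t(\al,v)=0$. Thus it is enough to find a zero of $\cG_t$.

\subsection{Estimates}

\begin{prop}\label{est}
We have $\nm{\cG_t(0)}\le Ct^{2-\nu+\ka}$. There is $\ep_1>0$, independent
of $t$, such that $\nm{\d\cG_t|_z-\d\cG_t|_0}\le Ct^{\nu-2}\nm z$ whenever
$\nm z\le\ep_1t^{2-\nu}$.
\end{prop}

\begin{proof}
Where $\rho\le t^\tau$, the manifold $N^t$ is $\Up_i(tL_i)$. Where
$\rho\ge2t^\tau$, it is the graph of $t^2\varrho$ over $X'$. In between we
compare it with $C_i$ using \eqref{xi}. So for $k=0,1$,
\[
\rho^k|\na^k\cF_t(0,0)|\le\begin{cases}
C\rho,&\rho\le t^\tau,\\
Ct^{\tau(\mu-2)}+Ct^{(1-\tau)(2-\la)},&t^\tau\le\rho\le2t^\tau,\\
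Ct^2\rho^{-2},&\rho\ge2t^\tau.\end{cases}
\]
After multiplying by $(\rho/t)^{2-\nu}$, the three bounds are at most
constant multiples of
\[
t^{\tau(3-\nu)-(2-\nu)},\qquad
t^{\tau(\mu-\nu)-(2-\nu)}+t^{(1-\tau)(\nu-\la)},\qquad t^{(1-\tau)\nu}.
\]
Each of these is $O(t^\ka)$. Together with $B_t(0,0)=O(t)$, this gives the
first claim.

By (A), on each rescaled ball $\cF_t$ is a smooth function of $v$ and the
$1$-jet of $\al$, with uniform bounds. There the rescaled norm of $(\al,v)$
is at most $C\rho^{\nu-2}\nm z$. So the second derivative of $\cF_t$ in
directions $z',z''$ is at most $C\rho^{2(\nu-2)}\nm{z'}\nm{z''}$ on this
ball. Its weighted norm is thus at most $Ct^{\nu-2}\nm{z'}\nm{z''}$. The
same bound holds for $t^{2-\nu}B_t$ by Lemma \ref{flux}, as
$\nm{\hat\al}_{C^1}\le Ct^{\nu-2}\nm\al$.
\end{proof}

\subsection{A right inverse}

\begin{lem}\label{DL}
The following map from $C^{2,a}_\nu(L)$ to
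$C^{0,a}_{\nu-2}(\Lambda^mT^*L)\oplus\cV$ is onto:
\[
D_Lu=\Bigl(\psi(x_i)^m\,\d{*\d u},\ \Bigl(-\sum_i\psi(x_i)^m\int_{L_i}
\langle\d w_k,\d u\rangle\,\d V\Bigr)_{k=1}^q\Bigr).
\]
\end{lem}

\begin{proof}
The first component is onto by Theorem \ref{AC}(d). For ${\bf d}\in\cV$, let
$u_{\bf d}$ be the harmonic function of Theorem \ref{AC}(c) with the same
limits as $w_{\bf d}$. Taking $\de<\frac12(2-m)$ there, we may integrate by
parts to get $\int_{L_i}\langle\d w_{\bf d},\d u_{\bf d}\rangle
=\int_{L_i}|\d u_{\bf d}|^2$. If this vanishes for all $i$, then the limits
agree on the ends of each component of $L$. Hence $\d w_{\bf d}=0$, and
${\bf d}=0$. So the second component of $D_Lu_{\bf d}$ is a definite, and
hence invertible, endomorphism of $\cV$.
\end{proof}

\begin{prop}\label{inv}
For small $t$, the map $\d\cG_t|_0$ has a right inverse of norm at most $C$.
\end{prop}

\begin{proof}
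By hypothesis, $D_X(\al,v,c)=P\al+\dot\be(v)|_{X'}-\sum_kc_k\theta_k$ maps
onto $C^{0,a}_{\nu-2}(\Lambda^mT^*X')$. Choose cutoffs $F_L,F_0,F_X$ on
$N^t$, which are fixed smooth functions of $\log\rho/\log t$, such that
\[
\begin{array}{ll}
F_L=1\text{ for }\rho\le t^{1/3},&F_L=0\text{ for }\rho\ge t^{1/4},\\
F_0=1\text{ for }\rho\le t^{2/3},&F_0=0\text{ for }\rho\ge t^{1/3},\\
F_X=1\text{ for }\rho\ge t^{2/3},&F_X=0\text{ for }\rho\le t^{3/4}.
\end{array}
\]
Their $k$th derivatives are $O(\rho^{-k}/|\log t|)$ for $k\ge1$.

Let $(f,b)$ have norm $1$. Regard $F_0f$ as a form on $L$, and $(1-F_0)f$ as
a form on $X'$. Using fixed bounded right inverses, solve
\[
D_L\hat u=(t^{-m}F_0f,\ t^{\nu-2}b),\qquad D_X(\al_X,v,c)=(1-F_0)f.
\]
The right side of the first equation has norm $O(t^{\nu-2})$ on $L$. So
$u=t^2\hat u$ is bounded in $C^{2,a}_\nu(tL)$. Write $\al_X=\d u_i$ on the
ends, as in \eqref{prim}. Let $\al'_X$ be the closed form on $N^t$ equal to
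$\al_X$ on $K$, to $\d(F_Xu_i)$ on the necks, and to $0$ on the $K_i$. Put
\[
z=\bigl(\d(F_Lu)+\al_X',\ v,\ c\bigr).
\]
Then $z$ is linear in $(f,b)$, and $\nm z\le C$.

Terms containing derivatives of the cutoffs have norm $O(1/|\log t|)$. On
$\{\rho\le t^{2/3}\}$ the restrictions of $\dot\be(v)$ to $N^t$ and $X'$ are
bounded, so they have weighted norm $O(t^{2(2-\nu)/3})$. By (B), the first
component of $\d\cG_t|_0(z)$ is therefore
\[
F_LF_0f+F_X(1-F_0)f+o(1)=f+o(1).
\]
In the second component, $\d(F_Lu)$ contributes $b+O(t)$ by \eqref{dB}. The
form $\al'_X$ contributes nothing, and $v$ contributes $O(t^{2-\nu})$. So
$\d\cG_t|_0(z)=(f,b)+o(1)$, uniformly in $(f,b)$. A Neumann series now
gives the right inverse.
\end{proof}

\subsection{The proof of Theorem \ref{glue}}

Identify the $N^t$ with one manifold, smoothly in $t$. Then $\cG_t(z)$ is a
smooth function of $(t,z)$ between fixed Banach spaces. For $t$ near any
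$t_0$, the norms at $t$ and at $t_0$ agree up to a factor independent of
$t_0$. So the right inverse at $t_0$ is an approximate right inverse for
nearby $t$. Combining these by a partition of unity in $t$ gives operators
$R_t$, smooth in $t$, with $\nm{R_t}\le C$ and
$\nm{\d\cG_t|_0\circ R_t-1}\le\frac14$.

By Proposition \ref{est}, the map $y\mapsto y-\cG_t(R_ty)$ has Lipschitz
constant at most $\frac12$ on the ball of radius $\ep_2t^{2-\nu}$, for some
fixed $\ep_2>0$. It moves $0$ by at most $Ct^{2-\nu+\ka}$. So for small $t$
it has a unique fixed point $y^t$ in this ball, with $\nm{y^t}\le
2Ct^{2-\nu+\ka}$. This is smooth in $t$ by the Implicit Function Theorem.
Then $R_ty^t=(\al^t,v^t,0)$ is a zero of $\cG_t$. Locally $\al^t$ is the
differential of a $C^{2,a}$ solution of a smooth elliptic equation, so it is
smooth, jointly with $t$.\qed

\section{Desingularization at all rates}\label{s6}

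We first say precisely what a desingularization is. The centres of the
models are allowed to move.

\begin{dfn}\label{desing}
Let $\om_l\to\om$ smoothly be K\"ahler forms in the class of $\om$. Let
$N_l$ be compact, nonsingular SL $m$-folds in $(M,J,\om_l,\Om)$, and let
$t_l\to0$. We say that the $N_l$ {\it desingularize $X$ with models $L_i$
and scales} $t_l$ if there are $y_{i,l}\to0$ in $\C^m$ such that, writing
$N_{i,l}=\Up_i^{-1}(N_l)-y_{i,l}$:
\begin{itemize}
\item[(a)] $N_l\to X'$ smoothly, with multiplicity one, on compact subsets
of $M\setminus\{x_1,\ldots,x_n\}$;
\item[(b)] $t_l^{-1}N_{i,l}\to L_i$ in the same sense on compact subsets of
$\C^m$;
\item[(c)] for each $\ep>0$ there is $\Lambda$ such that, for large $l$,
between radii $\Lambda t_l$ and $\Lambda^{-1}$ the manifold $N_{i,l}$ is a
normal graph over $C_i$ with scale-invariant $C^2$ norm at most $\ep$.
\end{itemize}
We use the same words for a family $\tilde N^t$ with scales $t\to0$.
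\end{dfn}

\begin{thm}\label{main}
Let $X$ be a compact SL $m$-fold with conical singularities in an almost
Calabi--Yau $m$-fold $(M,J,\om,\Om)$, with cones $C_1,\ldots,C_n$. Let $L_i$
be AC SL $m$-folds with cones $C_i$ and any rates $\la_i<2$.
\begin{itemize}
\item[\rm(a)] If some sequence desingularizes $X$ with models $L_i$, then
{\rm(Y)} and {\rm(Z)} hold.
\item[\rm(b)] If {\rm(Y)} and {\rm(Z)} hold, then $X$ is desingularized with
models $L_i$ by a smooth family $\tilde N^t$, $t\in(0,\ep]$, of SL $m$-folds
in $(M,J,\om+\d\d^c\vp^t,\Om)$. Here $\vp^t\to0$ in a finite-dimensional
space of smooth functions vanishing near the $x_i$.
\item[\rm(c)] If {\rm(Y)} and {\rm(Z)} hold and all $\la_i<\nu_X$, then
there is such a family in $(M,J,\om,\Om)$ itself.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $(p,\vartheta_l)$ be $(2,\om_l)$ or $(m,\Im\Om)$. Let $S$ be a
$p$-chain in $X'$ with boundary $\sum_i\si_i$, where $\si_i$ is a cycle in
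a cross-section $\Si_i$ of the $i$th end. Coning off the $\si_i$ inside $X$
gives a cycle $\bar S$ with $[\vartheta_l]\cdot[\bar S]=0$.

By Definition \ref{desing}, we can carry $S$ to a chain in $N_l$ whose
boundary components, rescaled as in part (b) of that definition, converge
to the corresponding cycles in $L_i$. Coning these off to $y_{i,l}$ gives a
cycle homologous to $\bar S$. As $\vartheta_l$ vanishes on $N_l$, the
integrals of $\vartheta_l$ over these small cones sum to zero. Divide by
$t_l^p$ and let $l\to\infty$. For $p=2$ we get $\sum_iY(L_i)\cdot[\si_i]=0$
for all $S$, which is (Y) by duality. For $p=m$, taking $S$ to be a
truncation of $X_k'$ gives (Z).

(b) Choose $\nu$ as in \S\ref{s5}. By Lemmas \ref{fred} and \ref{kahler},
there is a linear family $\vp_v$, $v\in\R^d$, of functions vanishing near
the $x_i$, such that the forms $P(\d^c\vp_v|_{X'})$ and $P\cZ_\nu$ span
$\cE_\nu$. Moser's method gives diffeomorphisms $\Psi_v$ with
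$\Psi_v^*(\om+\d\d^c\vp_v)=\om$, whose velocity $V$ at $0$ in the direction
$v$ satisfies $V\cdot\om=-\d^c\vp_v$. By \eqref{var} we have
$\dot\be(v)|_{X'}=P(\d^c\vp_v|_{X'})$, so Theorem \ref{glue} applies. Put
\[
\tilde N^t=\Psi_{v^t}\circ e_{\al^t}(N^t),\qquad\vp^t=\vp_{v^t}.
\]
This is Lagrangian for $\om+\d\d^c\vp^t$, and $\Im\Om$ vanishes on it.

The scale-invariant $C^{1,a}$ norm of $\al^t$ is $O(t^\ka)$. By (A),
Schauder estimates and interpolation, its higher scale-invariant norms also
tend to zero. Also $\Psi_{v^t}\to{\rm id}$ smoothly. So $\tilde N^t$ is
embedded, and by \eqref{xi} it satisfies Definition \ref{desing} with
centres $\Up_i^{-1}\Psi_{v^t}(x_i)$.

(c) Now choose $\nu<\nu_X$. By Lemma \ref{fred} and Definition \ref{nuX},
there is a linear family $h_v\in C^\infty(M)$, $v\in\R^d$, such that the
forms $P(\d h_v|_{X'})$ and $P\cZ_\nu$ span $\cE_\nu$. Let $\Psi_v$ be the
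time-one Hamiltonian flow of $h_v$, and argue as in (b). These $\Psi_v$
preserve $\om$.
\end{proof}

Since $\nu_X\ge\de_0>0$, part (c) contains \cite[Th.s 6.13 \& 7.10]{J3} and
the results of \cite{J4,Im} for a single almost Calabi--Yau $m$-fold.

\section{Generic K\"ahler forms}\label{s7}

Fix $(M,J,\Om)$ and a K\"ahler class. Let $\cK$ be the set of K\"ahler forms
in this class, with the $C^\infty$ topology. It is a Baire space.

\begin{thm}\label{generic}
There is a residual subset of $\cK$ such that, for $\om$ in this subset,
every compact SL $m$-fold $X$ with conical singularities in $(M,J,\om,\Om)$
has $\nu_X=2$.
\end{thm}

Combining this with Theorem \ref{main} gives:

\begin{cor}\label{gencor}
For such $\om$, every $X$, and all AC SL $m$-folds $L_i$ with cones $C_i$
and rates $\la_i<2$, there is a desingularization of $X$ with models $L_i$
in $(M,J,\om,\Om)$ if and only if {\rm(Y)} and {\rm(Z)} hold.
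\end{cor}

There are uncountably many cones, and their moduli space may be singular.
So we begin by covering all pairs $(\om,X)$ by countably many charts.

\subsection{Families of cones}

\begin{lem}\label{cones}
Let $C$ be an SL cone. There are countably many smooth families $f_s\in
C^\infty(\Si)$, each parametrized by a finite-dimensional manifold, such
that the graph of each $\d(r^2f_s)$ under $\Phi_C$ is an SL cone, and every
SL cone with link sufficiently $C^1$-close to $\Si$ arises in this way.
\end{lem}

\begin{proof}
A nearby cone is the cone on $\{\si+u(\si):\si\in\Si\}$, where $u$ is a
section of the normal bundle of $C$ along $\Si$. If this cone is minimal and
$u$ is $C^1$-small, then $u$ is $C^{2,a}$-small by elliptic regularity. The
minimal surface equation for $u$ is elliptic, and is given by a real
analytic map $C^{2,a}\to C^{0,a}$. By Lyapunov--Schmidt reduction, as in
Simon \cite{Si}, its small solutions belong to an analytic family $u_b$ of
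smooth sections, where $b$ lies in a finite-dimensional ball $B$. The
components of $\om'$ and $\Im\Om'$ on the cone of $u_b$ are analytic in $b$
at each point of $\Si$. So the SL cones correspond to the common zero set
$Z\subset B$ of a collection of analytic functions.

Such a set is a countable union of analytic submanifolds, by induction on
$\dim B$. Indeed, if $Z\ne B$, choose an analytic function $G\not\equiv0$
vanishing on $Z$. Each point of $Z$ lies on one of the hypersurfaces
$\{\pd^IG=0,\ \d\pd^IG\ne0\}$. Cover these by countably many balls and apply
the inductive hypothesis.

Finally, a Lagrangian cone near $C$ is the graph of a closed form $\eta$
whose Lie derivative along $r\pd_r$ is $2\eta$. Hence $\eta=\d(r^2f)$ with
$r^2f=\frac12\eta(r\pd_r)$.
\end{proof}

\subsection{Charts}

Fix a pair $(\om_0,X)$. For $\om$ near $\om_0$ and $y_i$ near $x_i$, choose
$\om$-adapted frames $\up_i(\om,y_i)$ at $y_i$ with
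$\up_i(\om_0,x_i)=\up_i$, depending smoothly on $y_i$ and $\om|_{y_i}$ and
on nothing else. For example, take $\om_0$-adapted frames and apply
$A^{-1/2}$, where $g=g_0(A\,\cdot,\cdot)$.

Writing $y=(y_1,\ldots,y_n)$, there are diffeomorphisms $\Theta_{\om,y}$ of
$M$ with
\[
\Theta_{\om,y}^*\om=\om_0,\qquad\Theta_{\om,y}(x_i)=y_i,\qquad
\d\Theta_{\om,y}\circ\up_i=\up_i(\om,y_i),
\]
and $\Theta_{\om_0,x}={\rm id}$. To get them, compose Moser's diffeomorphism
for $\om=\om_0+\d\d^c\vp$ with the flow of a Hamiltonian which is a
quadratic polynomial near each $x_i$ in the chart $\Up_i$. They depend
smoothly on $y$ and on $\om$ along finite-dimensional affine subspaces, and
they and these derivatives are continuous in $(\om,y)$.

Choose one family from Lemma \ref{cones} for each $C_i$, and let $S$ be the
product of their parameter manifolds. For $s\in S$ let $\eta_s$ be the
$1$-form on $X'$ equal to $\d\bigl((1-F(3r/R'))r^2f_{s_i}\bigr)$ on the
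$i$th end and to $0$ on $K$. Choose a rational $\mu'\in(2,\mu)$, and define
\[
\cF(\om,y,s,\al)=\bigl(\Theta_{\om,y}\circ\Phi_{X'}\circ(\eta_s+\al)\bigr)^*
\Im\Om,\qquad\al\in\cZ_{\mu'},
\]
on the open set where $\sup\rho^{-1}|\eta_s+\al|$ is less than a small
constant. We call this data a {\it chart}.

The map $\cF$ takes values in $\cE_{\mu'}$, and has the same kind of
smoothness as $\Theta$. To see this, note that on the $i$th end its rescaled
coefficient is a function of $(\om,y,s,\si)$, of $r$, and of the rescaled
$1$-jet $j$ of $\d A_i+\al$, which is smooth up to $r=0$. It vanishes when
$r=0$ and $j=0$, since the frames are adapted and the cones are SL. So it
has the form $rG_1+j\cdot G_2$ with $G_1,G_2$ smooth. Both $r$ and $j$ are
$O(r^{\mu'-2})$, which gives smoothness into $C^{0,a}_{\mu'-2}$. The
integral over $X'_k$ vanishes, as the closure of the graph is a cycle
homologous to the closure of $X_k'$.

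Let $\cP$ be the set of zeros of $\cF$ such that the closure $\hat X$ of the
graph is an SL $m$-fold with conical singularities, $\al=O'(r^{\mu''-1})$
for some $\mu''>\mu'$, and $\mu'\notin\cD_{\hat\Si_i}$ for the links
$\hat\Si_i$ of $\hat X$. These $\al$ lie in the $C^{1,a}_{\mu'-1}$ closure
of the smooth compactly supported forms. So $\cP$ is a separable metric
space.

\begin{lem}\label{count}
There are countably many charts such that every pair $(\om,\hat X)$ arises
from a point of $\cP$ in one of them.
\end{lem}

\begin{proof}
Fix a countable atlas of $M$. Parametrize $\hat X'$ by the interior of a
compact manifold with boundary, having collars $\Si_i\times[0,1]$. We can
arrange that on each collar the parametrization is $\hat x_i+r\hat
e_i(\si,r)$ in a chart of the atlas, where $\hat e_i$, $\na_\Si\hat e_i$ and
$r\pd_r\hat e_i$ extend continuously to $r=0$. There are countably many
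choices of manifold, collars and coordinate charts. For each choice, the
remaining data lie in a separable metric space: use the $C^\infty$ topology
for $\om$, the topology of $M$ for $\hat x_i$, the uniform norm for the
three maps just listed, and the $C^1$ topology on the compact part. By the
Lindel\"of property, it suffices to cover all pairs near a given
$(\om_0,X)$ by countably many charts.

For a nearby pair put $y_i=\hat x_i$. Then $\Theta_{\om,y}^{-1}(\hat X)$ is
Lagrangian for $\om_0$, has singular points $x_i$, and is close to $X$ in
the scale-invariant $C^1$ sense. So it is the graph of a small closed
$1$-form on $X'$. Its cones in the charts $\Up_i$ are SL cones near the
$C_i$. By Lemma \ref{cones} they are given by some $s$ in one of countably
many $S$. By Theorem \ref{nbhdX}(b) for $\hat X$, in the Darboux charts
$\Theta_{\om,y}\circ\Up_i$, the $1$-form is $\eta_s+\al$ with
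$\al=O'(r^{\mu''-1})$ for some $\mu''>2$. Now take a rational
$\mu'\in(2,\min(\mu,\mu''))$ outside the sets $\cD_{\hat\Si_i}$.
\end{proof}

\subsection{The proof of Theorem \ref{generic}}

Fix a chart and a point $z=(\om,y,s,\al)\in\cP$. The graph map identifies
$X'$ with $\hat X'$, and identifies their weighted spaces. By \eqref{var},
$\pd_\al\cF|_z$ is then the operator $P$ of $\hat X$, which is Fredholm by
Lemma \ref{fred}. Let $D_z$ be the derivative of $\cF$ at $z$ in the
variables $(y,s,\al)$.

\begin{lem}\label{onto}
{\rm(a)} If $D_z$ is onto, then $\nu_{\hat X}=2$.

{\rm(b)} There is a finite-dimensional space $W$ of forms $\d\d^c\vp$ such
that the derivative of $\cF$ at $z$ in $(y,s,\al)$ and along $\om+W$ is
onto.
\end{lem}

\begin{proof}
(a) Varying $s$ and $\al$ gives elements of $P\cZ_2$, and
$\cZ_2\subset\cZ_\nu$ for $\nu<2$. Varying $y$ moves $\hat X$ by a
symplectic vector field of $(M,\om)$. By \eqref{var} this gives
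$P(\theta|_{\hat X'})$ for a closed $1$-form $\theta$ on $M$. Such a
$\theta$ is the sum of some $\d h$ and a closed form vanishing near the
$y_i$. As $\cE_{\rm cs}\subset\cE_{\mu'}$, the condition in Definition
\ref{nuX} holds for all $\nu<2$.

(b) Vary $\om$ in the direction $\d\d^c\vp$, where $\vp$ vanishes near the
$y_i$. The velocity $V$ of $\Theta_{\om,y}$ satisfies ${\cal
L}_V\om=-\d\d^c\vp$. So $-V\cdot\om=\d^c\vp+\theta$ with $\theta$ closed.
The frames $\up_i(\om,y_i)$ do not change, so $V$ and its first derivatives
vanish at $y_i$. Hence $\theta|_{\hat X'}\in\cZ_3\subset\cZ_{\mu'}$. The
variation of $\cF$ is therefore $P(\d^c\vp|_{\hat X'})$ modulo
$P\cZ_{\mu'}$. Now apply Lemmas \ref{fred} and \ref{kahler} to $\hat X$.
\end{proof}

Let ${\cal O}$ be a complement to $P\cZ_{\mu'}$ in $\cE_{\mu'}$. Solve the
equation $\cF\in{\cal O}$ near $z$ by the Implicit Function Theorem, with
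$\om$ as a continuous parameter. This identifies the zeros of $\cF$ near $z$
with those of a map
\[
\Xi:\cK_z\times B\to{\cal O}.
\]
Here $\cK_z$ is an open neighbourhood of $\om$ in $\cK$, and $B$ is a closed
finite-dimensional ball, with coordinate $b$ made up of $y$, $s$ and the
component of $\al$ in $\ker P$. The map $\Xi$ is smooth on each
$(\om_1+W)\times B$, and it and its first derivatives in these directions
are continuous. At a zero $z'$, the operator $D_{z'}$ is onto exactly when
$\pd_b\Xi$ is. By Lemma \ref{onto}(b), after shrinking $\cK_z$ and $B$, the
derivative of $\Xi$ along $W\times B$ is everywhere onto.

Consider the set of $\om_1\in\cK_z$ for which some $b\in B$ has
$\Xi(\om_1,b)=0$ and $\pd_b\Xi$ not onto. It is closed in $\cK_z$, since $B$
is compact. On each slice $\om_1+W$ it consists of critical values of the
projection from the manifold $\Xi^{-1}(0)$. So by Sard's Theorem it has
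measure zero in each slice. It is therefore nowhere dense.

Countably many of these neighbourhoods cover $\cP$, and by Lemma \ref{count}
countably many charts cover all pairs. Outside the union of the resulting
nowhere dense sets, each $\hat X$ arises from a point $z'$ with $D_{z'}$
onto. Then $\nu_{\hat X}=2$ by Lemma \ref{onto}(a).\qed

\section{Obstructions for a fixed K\"ahler form}\label{s8}

\subsection{Rigid SL $m$-folds}

Call $X$ {\it rigid} if $H^1(X',\R)\to\bigoplus_iH^1(\Si_i,\R)$ is
injective. This says that the infinitesimal deformation space of $X$ in
\cite{J2} is zero.

\begin{thm}\label{rigid}
Let $X$ be rigid, in any almost Calabi--Yau $m$-fold, and let the $L_i$ have
any rates $\la_i<2$. Then $X$ has a desingularization with models $L_i$ in
$(M,J,\om,\Om)$ itself if and only if {\rm(Y)} and {\rm(Z)} hold and each
$L_i$ has a translate of rate $0$.
\end{thm}

\begin{proof}
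For sufficiency, apply Theorem \ref{main}(c) to the translates, and shift
the centres in Definition \ref{desing}.

Conversely, let $N_l$ be a desingularization with $\om_l=\om$. Then (Y) and
(Z) hold by Theorem \ref{main}(a). Fix $\nu\in(0,\de_0)$, and put
$s_l=\max(t_l,|y_{1,l}|,\ldots,|y_{n,l}|)$. Given $\ep>0$, Definition
\ref{desing} provides $\Lambda$ with the following property. For large $l$,
over $\{\rho\ge\de\}\subset X'$ with $\de=\Lambda s_l$, the manifold $N_l$
is the graph under $\Phi_{X'}$ of a closed form $\al$ with scale-invariant
$C^2$ norm at most $\ep$. We take weighted norms over this set as in
\S\ref{s5}, with constants $C$ independent of $\ep,\Lambda$ and $l$. The SL
equation is $P\al=-Q(\al)$ with $Q$ quadratic, so
\begin{equation}\label{absorb}
\nm{P\al}\le C\ep\nm\al.
\end{equation}

The periods of $\al$ on the cross-sections $\Si_i\times\{\de\}$ are
$O(\de^2)$. By rigidity $[\al]=O(\de^2)$ in $H^1(X',\R)$. Representing
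$H^1(X',\R)$ by fixed forms which are pulled back from the $\Si_i$ on the
ends, we can write $\al=\varrho+\d u$ with $\nm\varrho\le C\de^{2-\nu}$.

On each annulus $\Si_i^j\times[\de,3\de]$ the norm of $\d u$ is at most
$C\de^{2-\nu}$. So there $u$ is within $C\de^2$ of a constant $c_i^j$.
Define $\tilde u$ on $X'$ to be $c_i^j+F(r/\de)(u-c_i^j)$ on the
corresponding end, and $u$ on $K$. Then $\d\tilde u$ is an exact form in
$\cZ_\nu$, so Lemma \ref{fred} gives $\nm{\d\tilde u}\le C\nm{P\d\tilde u}$.
Combining this with \eqref{absorb}, we get
\[
\nm\al\le C\nm{P\al}+C\de^{2-\nu}\le C\ep\nm\al+C\de^{2-\nu}.
\]
Fix $\ep$ with $C\ep\le\frac12$. Then $\Lambda$ is fixed, and $\nm\al\le
C's_l^{2-\nu}$ with $C'$ independent of $l$.

Pass to a subsequence with $t_l/s_l\to c$ and $y_{i,l}/s_l\to y_i$, so that
$\max(c,|y_1|,\ldots,|y_n|)=1$. Then $s_l^{-1}\Up_i^{-1}(N_l)$ converges to
$cL_i+y_i$ if $c>0$, and to $C_i+y_i$ away from $y_i$ if $c=0$. The bound on
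$\al$ is preserved by this rescaling, and the term $\d A_i$ disappears in
the limit. So outside a ball the limit is a graph over $C_i$ of rate
$\nu<1$.

Suppose $c=0$. The component of $y_i$ normal to $C_i$ is homogeneous of
order $0$ and tends to zero at infinity, so it vanishes. Thus $C_i$ is
invariant under translation along $y_i$. If $y_i\ne0$ then $C_i$ is smooth
at $0$, and so is a plane, which we excluded. Hence all $y_i=0$, a
contradiction. Therefore $c>0$, and $L_i+y_i/c$ has rate $\nu<\de_0$. By
Theorem \ref{AC}(b) it has rate $0$.
\end{proof}

\subsection{An example in the Fermat quintic}

We use one more published result. Take finitely many affine SL planes in
$\C^m$, meeting transversely in double points which satisfy Lawlor's angle
criterion. Pacini \cite{Pa} glues small Lawlor necks into these points, and
obtains an AC SL $m$-fold whose ends approach the given affine planes at
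infinity. When $m=3$ the angle criterion always holds \cite[Lem.~5]{Le}.

\begin{ex}\label{quintic}
Let $M=\{z_1^5+\cdots+z_5^5=0\}\subset\mathbb{CP}^4$, with the Ricci-flat
K\"ahler form $\om$ in the hyperplane class. Let $\iota$ be complex
conjugation, and normalize $\Om$ so that $\psi=1$ and
$\iota^*\Om=\bar\Om$. The real locus $X_0\cong\mathbb{RP}^3$ is SL. With
$\zeta=e^{2\pi i/5}$, the map $\ga={\rm diag}(1,1,\zeta,\zeta,\zeta^3)$
preserves $\om$ and $\Om$. So $X_j=\ga^jX_0$ is SL for $j=0,1,2$.

The set $X_j$ is fixed by $\ga^{2j}\iota$. So for $j\ne j'$, each point of
$X_j\cap X_{j'}$ is fixed by $\ga$, and is therefore real. The map $\ga$ has
ten isolated fixed points on $M$, of which the real ones are
\[
x_1=[1:-1:0:0:0]\quad\text{and}\quad x_2=[0:0:1:-1:0].
\]
The intersections are transverse, as $\d\ga$ has no eigenvalue $1$ at these
points. Thus $X=X_0\cup X_1\cup X_2$ has two conical singularities, and each
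cone is a union of three pairwise transverse planes. Since $H^1(X',\R)=0$,
it is rigid.

Let $\Pi_0,\Pi_1,\Pi_2$ be the planes at $x_1$, and choose $y\notin\Pi_2$.
The affine planes $\Pi_0$, $\Pi_1$ and $\Pi_2+y$ meet in three double
points. Pacini's theorem gives a connected AC SL $3$-fold $L_1$ of rate $1$
with ends approaching them. As these planes have no common point, no
translate of $L_1$ has rate $0$.

Let $\si$ be $\iota$ followed by the exchange of $(z_1,z_2)$ with
$(z_3,z_4)$. It is an antiholomorphic isometry with $\si^*\Om=\bar\Om$,
which swaps $x_1$ and $x_2$. It preserves $X_0$ and commutes with $\ga$ on
$\mathbb{CP}^4$, so it preserves each $X_j$. Let $L_2$ be the image of $L_1$
under $\d\si:T_{x_1}M\to T_{x_2}M$. Number the components $\Si_i^j$ of the
links by the $X_j$. As $\si$ preserves $\Re\Om$ and reverses $\Im\Om$, we
have $Z(L_2)\cdot[\Si_2^j]=-Z(L_1)\cdot[\Si_1^j]$ for each $j$. So (Z)
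holds. Also (Y) holds, because the links are unions of $2$-spheres.

By Theorem \ref{rigid}, $X$ has no desingularization with models $L_1,L_2$
for the Ricci-flat form $\om$. By Theorem \ref{main}(b), it has one for
suitable K\"ahler forms $\om^t\to\om$ in the same class. So the genericity
hypothesis in Corollary \ref{gencor} cannot be removed.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Be} G. Bera, {\it Deformations and desingularizations of conically
singular associative submanifolds}, arXiv:2310.01741.
\bibitem{En} G. Englebert, {\it Conically singular Cayley submanifolds II:
Desingularisations}, arXiv:2312.04477.
\bibitem{Im} Y. Imagi, {\it Remarks on the gluing theorems for compact
special Lagrangian submanifolds with isolated conical singularities},
arXiv:2503.08150.
\bibitem{J1} D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. I. Regularity}, Ann. Global Anal. Geom. 25 (2004),
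201--251.
\bibitem{J2} D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. II. Moduli spaces}, math/0211295.
\bibitem{J3} D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. III. Desingularization, the unobstructed case}, Ann.
Global Anal. Geom. 26 (2004), 1--58.
\bibitem{J4} D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. IV. Desingularization, obstructions and families},
math/0302356.
\bibitem{Le} D.A. Lee, {\it Connected sums of special Lagrangian
submanifolds}, math/0303224.
\bibitem{LM} R.B. Lockhart and R.C. McOwen, {\it Elliptic differential
operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985),
409--447.
\bibitem{Ma} S.P. Marshall, {\it Deformations of special Lagrangian
submanifolds}, D.Phil. thesis, Oxford, 2002.
\bibitem{MP} V.G. Maz'ya and B.A. Plamenevskii, {\it Estimates in $L_p$ and
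in H\"older classes and the Miranda--Agmon maximum principle for solutions
of elliptic boundary value problems in domains with singular points on the
boundary}, Amer. Math. Soc. Transl. 123 (1984), 1--56.
\bibitem{Pa} T. Pacini, {\it Special Lagrangian conifolds, II: Gluing
constructions in $\C^m$}, Proc. London Math. Soc. 107 (2013), 225--266.
\bibitem{Si} L. Simon, {\it Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. 118
(1983), 525--571.
\end{thebibliography}
\end{document}
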